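\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Tc}{\mathcal{T}}
\allowdisplaybreaks
\begin{document}

\title{The Conductance of a Quantum Network: Entanglement Distribution by Unreliable Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quantum networks in which neighbors generate entangled pairs and extend them by swaps that succeed with probability $a$. Let $\gamma=\log_2(1/a)$. In every network with unlimited memory, the best rate over all adaptive policies lies between $a^2$ and $1$ times a nonlinear conductance of exponent $1+\gamma$, and both constants are sharp. For $a=1/2$ this is the ordinary electrical conductance. On the square lattice, swaps alone give a distance-independent rate exactly when $a>1/2$, even if each node has only one qubit per edge. For a chain of $n$ edges with two qubits per node, generation probability $p$ and memory cutoff $\tau\ge1/p$, the optimal mean delivery time is of order $(n^\gamma/p)\exp\Theta(n/(p\tau)^{1/\gamma})$. The familiar loss of a factor $3/2$ per nesting level can therefore be removed without adding memory. Our policy stores nested pairs in qubits freed by earlier swaps, and every policy that leaves those qubits idle is slower by a power of $n$.
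\end{abstract}

\section{Introduction}

Quantum key distribution, distributed quantum computing and networked sensing consume pairs of entangled qubits held by distant users. Fiber loss prevents such pairs from being sent directly over long distances. A quantum network instead generates pairs between neighbors and joins them by \emph{entanglement swaps}, which are Bell measurements at intermediate nodes \cite{Briegel,DLCZ}.

For example, suppose that the swaps are made with linear optics. A swap then succeeds with probability at most $1/2$ \cite{CL}, although ancillary photons can raise this figure \cite{EvL}. A failure destroys both input pairs, together with all the work that went into them. The operator must choose the routes, the order of the swaps, and how long a finished pair should wait for its partner. When memory is scarce, the best choices have been computed only for chains of about ten nodes.

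This paper determines the order of magnitude of the best possible performance. The analysis rests on one quantity. If swaps succeed with probability $a$, put
\begin{equation}
\gamma=\log_2(1/a),
\end{equation}
and give a pair that spans distance $\rho$ the value $\rho^{1+\gamma}$. No swap increases the expected total value, and a swap of two equal halves preserves it. We will see that the bounds obtained in this way are nearly attained in every network. On chains, they are attained up to a constant with just two qubits per node.

\subsection{Prior Work and Related Models}

When nodes can perform arbitrary quantum operations, end-to-end capacity is governed by minimum cuts \cite{Pirandola}. With unreliable swaps and unlimited memory, Dai, Peng and Win \cite{DPW} expressed the optimal rate as a linear program and solved it in closed form for homogeneous chains. For $n=2^j$ edges, their rate is $pn^{-\gamma}$. Barber and Pirandola \cite{BP} compared strategies on heterogeneous chains, and noted that the best single swapping tree is an alphabetic minimax tree in the sense of \cite{KK}. Flow formulations in which all swaps on a path must succeed together appear in \cite{Chakraborty,Vardoyan}.

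On the square lattice, Pant et al.\ \cite{Pant} showed that multipath routing improves on a single path, but their rate decays exponentially with distance when $a<1$. Patil et al.\ \cite{Patil} obtained a distance-independent rate from measurements on three or more qubits, and showed that Bell measurements cannot do the same. In their model, repeaters do not keep pairs from one cycle to the next and all measurements are simultaneous. We show that the impossibility ends at $a=1/2$ once pairs can be stored and swapped adaptively.

For a chain with two qubits per node, the standard doubling protocol is estimated to take time $(3/(2a))^{\log_2n}/p$ \cite{Sangouard}. Rigorous bounds in \cite{CBE} show that this estimate is essentially an upper bound. It exceeds the unlimited-memory limit by a factor of about $n^{0.585}$. Shchukin and van Loock \cite{SvL} describe the optimal delivery time as a long-standing problem, and compute it for short chains in which an edge stays idle while a longer pair passes over it. I\~nesta et al.\ \cite{Inesta} allow freed qubits to generate backup pairs and add a memory cutoff. Chalkias, Krzywda and van Nieuwenburg \cite{Chalkias} also optimize over discards, for up to nine nodes. The effect of finite lifetimes on particular many-memory protocols is studied in \cite{Collins,Razavi}. We know of no earlier result that identifies the growth of the optimal delivery time with $n$ when memory is bounded.

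Several of our tools are classical. We use the alphabetic codes of Gilbert and Moore \cite{GM}, and a separation argument patterned on the metric criterion for multicommodity flows \cite{Iri,OK}. Nonlinear conductances are standard in potential theory on networks \cite{Soardi}. Random paths and embedded trees are standard ways to estimate the conductance of a lattice \cite{DS,LP}.

\subsection{Paper Overview}

The network is a finite connected graph $(V,E)$. An entangled pair held by nodes $x$ and $y$ is a \emph{link} $\{x,y\}$. The network starts with no links, and each time slot has three phases.
\begin{enumerate}
\item Each edge $e=\{x,y\}$ may make one attempt, which creates an \emph{elementary} link $\{x,y\}$ with probability $p_e>0$.
\item Nodes may swap. A swap at $v$ consumes links $\{x,v\}$ and $\{v,y\}$, and creates $\{x,y\}$ with probability $a\in(0,1)$. A sequence of links swapped at all its junctions in one slot yields a link only if all these swaps succeed.
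\item Links may be delivered to users or discarded.
\end{enumerate}
Outcomes are independent, and a policy may base each action on all earlier outcomes. Memory is \emph{unlimited} if any number of links can be stored. It is \emph{minimal} if each node has one qubit for each incident edge. In that case, an edge can make an attempt only when both of its qubits are free. A link occupies just the two qubits at its ends.

For user pairs $(s_j,s'_j)$, a rate vector $(R_j)$ is achievable if some policy delivers, in expectation, at least $(R_j-o(1))t$ links to each pair $j$ in $t$ slots. Let $\mathcal R$ be the closure of the set of achievable vectors. For a single pair, let $R(s,s')$ be the optimal rate, and define the \emph{conductance}
\begin{equation}\label{eq:kappa}
\kappa(s,s')=\min_{f(s)=0,\;f(s')=1}\ \sum_{e=\{x,y\}}p_e\,|f(x)-f(y)|^{1+\gamma}.
\end{equation}
For several pairs, let $\mathcal K$ be the set of non-negative vectors such that
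\begin{equation}\label{eq:K}
\sum_jR_j\,\rho(s_j,s'_j)^{1+\gamma}\le\sum_ep_e\,\rho(e)^{1+\gamma}
\quad\text{for every pseudometric $\rho$ on $V$.}
\end{equation}
Section~\ref{sec:test} proves the following result.

\begin{theorem}\label{thm:network}
With unlimited memory, every network satisfies $a^2\mathcal K\subseteq\mathcal R\subseteq\mathcal K$. In particular,
\[
a^2\kappa(s,s')\le R(s,s')\le\kappa(s,s'),
\]
and neither constant can be improved.
\end{theorem}

At $a=1/2$, the optimal rate is thus within a factor of four of the effective conductance of a resistor network with edge conductances $p_e$. We next turn to the square lattice, where $R(s,s')$ denotes the supremum over finite subnetworks.

\begin{theorem}\label{thm:lattice}
On $\mathbb Z^2$ with $p_e=p$ and $n=\|s-s'\|_\infty\ge2$,
\begin{itemize}
\item[(a)] with unlimited memory,
\[
R(s,s')\asymp\begin{cases}p,&a>1/2,\\ p/\log n,&a=1/2,\\ p\,n^{1-\gamma},&a<1/2,\end{cases}
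\]
\item[(b)] and with minimal memory, $R(s,s')\asymp p$ when $a>1/2$.
\end{itemize}
In either case, the rate is bounded away from zero as $n\to\infty$ if and only if $a>1/2$.
\end{theorem}

For a chain of $n$ edges with $p_e=p$, let $T$ be the slot in which the first end-to-end link is delivered. A \emph{cutoff} $\tau\in\{1,2,\ldots,\infty\}$ requires all elementary links used in it to be generated within the $\tau$ slots that end with its delivery. With minimal memory, this is the model of \cite{Inesta} with voluntary discards allowed. Let $T^*(n)$ be the infimum of $\E T$ over all policies.

\begin{theorem}\label{thm:chain}
Let $p\tau\ge1$ and $\xi=n/(p\tau)^{1/\gamma}$. With either minimal or unlimited memory,
\[
c\,\frac{n^\gamma}{p}\,e^{c\xi}\le T^*(n)\le C\,\frac{n^\gamma}{p}\,e^{C\xi},
\]
where $c,C>0$ depend only on $a$. In particular, $T^*(n)\asymp n^\gamma/p$ when there is no cutoff.
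\end{theorem}

Call a chain policy \emph{non-overlapping} if no edge makes an attempt while it lies between the ends of an existing link. Doubling and all the policies of \cite{SvL} are of this kind.

\begin{theorem}\label{thm:overlap}
For each $a\in(0,1)$ there are $c,\delta>0$ such that every non-overlapping policy has $\E T\ge c\,n^{\gamma+\delta}/p$. This holds even with no cutoff and with any number of successive swaps in each slot.
\end{theorem}

Section~\ref{sec:test} also proves Theorem~\ref{thm:lattice}(a) and the lower bound in Theorem~\ref{thm:chain}. Section~\ref{sec:nested} constructs the minimal-memory policy, and Section~\ref{sec:minimal} uses it to finish both theorems. Section~\ref{sec:perf} discusses routing, communication delay and decoherence, and Section~\ref{sec:conclusion} concludes. The proof of Theorem~\ref{thm:overlap} is in Appendix~\ref{app:overlap}.

\subsection{Notation}

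We write $b=1/a=2^\gamma$. The positive constants $c$ and $C$ depend only on $a$ and may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. For an edge $e=\{x,y\}$, we write $\rho(e)=\rho(x,y)$ and $|\nabla f_e|=|f(x)-f(y)|$. The \emph{ancestors} of a link are the links consumed, directly or indirectly, in making it.

\section{Rate Analysis by Test Functions}\label{sec:test}

Simultaneous swaps along a sequence of links can be revealed in order, with the remaining links discarded after the first failure. In proving converses, we may therefore treat swaps one at a time. For a pseudometric $\rho$, let $\Phi_\rho$ be the sum of $\rho(x,y)^{1+\gamma}$ over all links $\{x,y\}$ that are stored or have been delivered.

\begin{lemma}\label{lem:test}
A swap or a discard does not increase the conditional mean of $\Phi_\rho$. A generation phase increases it by at most $\sum_ep_e\rho(e)^{1+\gamma}$.
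\end{lemma}
\begin{IEEEproof}
By the triangle inequality and convexity,
\begin{equation}\label{eq:convex}
a\,\rho(x,y)^{1+\gamma}\le2^{-\gamma}\bigl(\rho(x,v)+\rho(v,y)\bigr)^{1+\gamma}\le\rho(x,v)^{1+\gamma}+\rho(v,y)^{1+\gamma}.
\end{equation}
This is the claim for swaps. The other claims are immediate.
\end{IEEEproof}

\subsection{General Networks}

After $t$ slots, Lemma~\ref{lem:test} gives $\E\Phi_\rho\le t\sum_ep_e\rho(e)^{1+\gamma}$. Hence $\mathcal R\subseteq\mathcal K$.

A \emph{swap tree} for a user pair is a simple path between the users, together with an ordered binary tree whose leaves are the edges of the path. Running it at rate $y$ puts \emph{load} $yb^d$ on an edge at depth $d$. Any finite family of swap trees with total load at most $p_e$ on each edge $e$ gives a point of $\mathcal R$. To see this, generate for $t$ slots and divide the elementary links according to the loads. Then swap level by level, in at most $|V|$ further slots. By the law of large numbers, a tree vertex at depth $d$ obtains at least $(yb^d-o(1))t$ links with probability tending to one. Repeating this cycle and taking $t$ large proves the claim.

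We use the following theorem of Gilbert and Moore \cite{GM}. For positive $x_1,\ldots,x_m$ with sum $X$, there is an ordered binary tree whose $i$th leaf has depth $d_i\le\log_2(X/x_i)+2$. Thus
\begin{equation}\label{eq:GM}
b^{d_i}\le b^2(X/x_i)^\gamma.
\end{equation}

Now let $(R_j)\in\mathcal K$. The load vectors of families that give each pair $j$ the rate $a^2R_j$ form a polytope $\mathcal P$. Suppose that no point of $\mathcal P$ is coordinatewise at most $(p_e)$. By separation, there are weights $w_e\ge0$ with
\begin{equation}\label{eq:sep}
\min_{z\in\mathcal P}\sum_ew_ez_e>\sum_ew_ep_e.
\end{equation}
By continuity we may take every $w_e>0$. Give edge $e$ the length $x_e=w_e^{1/(1+\gamma)}$, and let $\rho$ be the shortest-path metric. For pair $j$, take a shortest path, of length $X=\rho(s_j,s'_j)$, and the tree in \eqref{eq:GM}. Its weighted load per unit rate is
\[
\sum_ex_e^{1+\gamma}b^{d_e}\le b^2X^{1+\gamma}.
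\]
The left side of \eqref{eq:sep} is therefore at most $\sum_jR_j\rho(s_j,s'_j)^{1+\gamma}$. By \eqref{eq:K} and $\rho(e)\le x_e$, this is at most $\sum_ew_ep_e$, a contradiction. Hence $a^2\mathcal K\subseteq\mathcal R$.

For one pair, $\mathcal K=[0,\kappa]$. Indeed, each $f$ in \eqref{eq:kappa} defines the pseudometric $|f(x)-f(y)|$. Conversely, each $\rho$ with $\rho(s,s')=1$ defines $f=\rho(s,\cdot)$, for which $|\nabla f_e|\le\rho(e)$.

It remains to check sharpness. On a path, H\"older's inequality gives
\begin{equation}\label{eq:series}
\kappa=\Bigl(\sum_ep_e^{-1/\gamma}\Bigr)^{-\gamma}.
\end{equation}
A balanced tree on a homogeneous chain of $2^j$ edges attains this rate. For the other constant, take three edges with probabilities $1,\epsilon,1$, so that $\kappa/\epsilon\to1$ as $\epsilon\to0$. Give a link the value $b^i$ if it crosses the middle edge and has $i$ of its ends at the users. Give all other links the value zero. No swap increases the expected total, so $R\le a^2\epsilon$. This proves Theorem~\ref{thm:network}.

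\subsection{The Square Lattice With Unlimited Memory}

Let $S_m=\sum_{k=1}^mk^{-1/\gamma}$. We show that $\kappa\asymp pS_n^{-\gamma}$, which gives Theorem~\ref{thm:lattice}(a).

Take $f(x)=S_{\min\{\|x-s\|_\infty,n\}}/S_n$. At most $8k$ edges join radius $k-1$ to radius $k$. Thus
\[
\kappa\le pS_n^{-1-\gamma}\sum_{k=1}^n8k\cdot k^{-1-1/\gamma}=8pS_n^{-\gamma}.
\]

For the lower bound, take the segment of Euclidean length $|s-s'|$ that is perpendicular to $ss'$ and has the same midpoint. Choose $z$ uniformly on it. Then choose a simple lattice path from $s$ to $s'$ within distance two of the broken line $szs'$. Let $\theta_e$ be the probability that this path uses $e$.

The direction of $z$ from either user has bounded density. Hence an edge at distance $k$ from $\{s,s'\}$ has $\theta_e\le C/(k+1)$, and $\theta_e=0$ if $k>Cn$. It follows that $\sum_e\theta_e^{1+1/\gamma}\le CS_n$. Every $f$ in \eqref{eq:kappa} satisfies $\sum_e\theta_e|\nabla f_e|\ge1$, so H\"older's inequality yields
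\[
\sum_e|\nabla f_e|^{1+\gamma}\ge\Bigl(\sum_e\theta_e^{1+1/\gamma}\Bigr)^{-\gamma}\ge cS_n^{-\gamma}.
\]

\subsection{Chains With a Cutoff: The Lower Bound}

Number the nodes $0,\ldots,n$ and allow unlimited memory. With $\rho(x,y)=|x-y|$, Lemma~\ref{lem:test} and optional stopping at $\min\{T,t\}$ give $n^{1+\gamma}\Pb(T\le t)\le np\,\E T$. Therefore
\begin{equation}\label{eq:basic}
\E T\ge n^\gamma/p.
\end{equation}
This proves the lower bound in Theorem~\ref{thm:chain} for bounded $\xi$.

For large $\xi$, put $m=\lceil(4p\tau)^{1/\gamma}\rceil$ and $\nu=\lfloor n/m\rfloor$. For $1\le i\le\nu$, let $f_i(x)$ be the point of $[(i-1)m,im]$ nearest to $x$, and let $\rho_i(x,y)=|f_i(x)-f_i(y)|$. Fix a window of at most $2\tau$ consecutive slots. Define $\Phi_i$ as $\Phi_{\rho_i}$, but count only links made entirely from elementary links generated in the window. When $u$ generation phases of the window remain, put
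\[
M=\prod_{i=1}^\nu(\Phi_i+pmu).
\]

We claim that $M$ is a supermartingale. In a generation phase, the factors depend on disjoint sets of edges and none increases in mean. A discard, or a swap with an uncounted input, cannot increase any factor. Consider a swap at $v$ of two counted links. If $v$ is not interior to the $i$th interval, then $f_i(v)$ is an endpoint of that interval, so
\[
\rho_i(x,y)\le\max\{\rho_i(x,v),\rho_i(v,y)\}.
\]
The $i$th factor then does not increase under either outcome. At most one factor remains, and by \eqref{eq:convex} it does not increase in mean. This proves the claim.

A counted end-to-end link forces $M\ge m^{(1+\gamma)\nu}$. Its probability is thus at most $(2p\tau/m^\gamma)^\nu\le2^{-\nu}$. A delivery in $((j-1)\tau,j\tau]$ uses only links generated in $((j-2)\tau,j\tau]$. Hence $\Pb(T\le j\tau)\le j2^{-\nu}$, and taking $j=2^{\nu-1}$ gives
\[
\E T\ge2^{\nu-2}\tau=2^{\nu-2}\xi^{-\gamma}n^\gamma/p.
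\]
Since $\nu\ge c\xi-1$, the lower bound follows.

\section{Nested Links for Minimal Memory}\label{sec:nested}

The aim of this section is the following statement.

\begin{lemma}\label{lem:oneshot}
There is a constant $A_1\ge1$, depending only on $a$, with this property. On an empty chain of any length $n$ with minimal memory, some policy creates an end-to-end link within $A_1n^\gamma/p$ slots with probability at least $1/2$.
\end{lemma}

Doubling loses time because a finished half waits for the other half. We avoid this by letting subchains build up stocks of nested links. Nested links have different endpoints, so short connecting links are needed to join them, and the additional swaps can fail. The tree of Section~\ref{sec:tree} makes the cost of those swaps negligible.

\subsection{Stacks and Rounds}

An \emph{interval} $I$ is a set of consecutive edges, and its qubits are the $2|I|$ qubits of these edges. It is \emph{free} if they are all free. The \emph{span} of a link is the interval between its ends. Let $I^{(j)}$ be $I$ with $j$ edges removed from each end. A link with span $I^{(j)}$ occupies no qubit of $I^{(j+1)}$. Links with spans $I^{(0)},I^{(1)},\ldots$ can therefore be created in that order and stored together. We call such a collection a \emph{stack}.

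The \emph{plain method} creates a link on a free interval $J$ as follows. For one edge, it attempts generation until it succeeds. Otherwise, it treats the two halves of $J$ one after the other, swaps, and starts again on failure. If $D_i$ is the largest mean duration for $|J|\le2^i$, then $D_0=1/p$ and $D_i\le b(2D_{i-1}+1)$. Thus
\begin{equation}\label{eq:plain}
D_i\le(3b)^i/p.
\end{equation}

For a large length $\ell$, put
\begin{equation}\label{eq:params}
\lambda=\log_2\ell,\qquad h=\lceil\sqrt\lambda\,\rceil,\qquad H(\ell)=\bigl\lceil2^{\lambda^{2/3}}\bigr\rceil,\qquad k(\ell)=\lceil\lambda^7\rceil.
\end{equation}

\begin{definition}
An \emph{$(\ell,k)$-round} is a policy that applies to any interval $I$ of length $\ell$ and any offset $0\le j\le H(\ell)-k$. It starts with $I^{(j)}$ free and acts only on the qubits of $I^{(j)}$. Either it succeeds, leaving exactly $k$ links with spans $I^{(j)},\ldots,I^{(j+k-1)}$, or it fails, leaving $I^{(j)}$ free. Its \emph{duration} is a deterministic bound on the number of slots it uses.
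\end{definition}

For a constant $A\ge1$ to be chosen later, let
\begin{equation}
g(\ell)=A\Bigl(1-\frac1\lambda\Bigr)\frac{\ell^\gamma}{p}.
\end{equation}
Call $\ell$ \emph{good} if there is an $(\ell,k(\ell))$-round with duration at most $k(\ell)g(\ell)$ and failure probability at most $\lambda^{-2}$. We will show by induction that all large lengths are good. The slow growth of $1-1/\lambda$ absorbs the losses at each step.

\subsection{The Assembly Tree}\label{sec:tree}

We define ordered binary trees with two kinds of leaves, \emph{blocks} and \emph{connectors}. The tree $\Tc_0$ is one connector, and
\[
\Tc_{i+1}=\bigl(\Tc_i,\ (\text{block},\ \Tc_i)\bigr),
\]
where parentheses enclose the two children of a vertex. Let $\Tc$ be the complete binary tree of depth $h$ with each leaf replaced by a copy of $\Tc_h$. It has height $3h$, exactly $4^h$ connectors, and fewer than $4^h$ blocks. Each block $B$ has depth $d_B\ge h+2$. The two copies of $\Tc_i$ in $\Tc_{i+1}$ have depths one and two, so
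\begin{equation}
w:=\sum_B2^{-d_B}=1-(3/4)^h.
\end{equation}

Write $H=H(\ell)$. Partition $I^{(H)}$ into intervals, one for each leaf in left-to-right order, which we call the \emph{homes} of the leaves. A connector gets one edge. A block $B$ gets $\ell_B$ edges, where $\ell_B$ is within one of $(\ell-2H-4^h)2^{-d_B}/w$. We identify a block with its home. Each of $(3/4)^h$, $H/\ell$ and $8^h/\ell$ is $o(\lambda^{-2})$. Hence, uniformly over blocks as $\ell\to\infty$,
\begin{equation}\label{eq:sizes}
\ell_B=\bigl(1+o(\lambda^{-2})\bigr)2^{-d_B}\ell,\qquad\lambda-3h-1\le\log_2\ell_B\le\lambda-h.
\end{equation}

Suppose that each block has been given a stack of at most $H$ links. The home of a subtree $U$ is the union of the homes of its leaves. An interval $J$ is \emph{ready} for $U$ if
\begin{itemize}
\item it contains the home of $U$ and extends at most $H$ edges beyond it on each side, and
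\item its only occupied qubits hold stack links in the blocks of $U$.
\end{itemize}
For such $J$, we define a \emph{call} of $U$ on $J$. It acts only on the qubits of $J$, uses up some stack links, and leaves exactly one new link, whose span is $J$. There are three cases.

\begin{enumerate}
\item If $U$ is a connector, then $J$ is free and $|J|\le2H+1$. Use the plain method.

\item If $U$ is a copy of $\Tc_{i+1}$, let $B$ be the block between its two copies of $\Tc_i$. Take the outermost remaining link of the stack in $B$. Its span is $B^{(j)}$ for some $j<H$, and it divides $J$ into $J_-$, $B^{(j)}$ and $J_+$. The rest of that stack lies inside $B^{(j)}$, so $J_-$ and $J_+$ are ready for the left and right copies of $\Tc_i$. Call the right copy on $J_+$ and swap the result with the block link. On success, call the left copy on $J_-$ and swap again. If either swap fails, its inputs vanish, $J$ is ready once more, and the procedure restarts.

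\item If the root of $U$ has depth less than $h$, cut $J$ at the boundary between the homes of its two children. Call each child on its part, swap, and restart on failure.
\end{enumerate}

In every case, an internal vertex of $\Tc$ requests one link from each child, swaps, and repeats until it succeeds. The next lemma, proved in Appendix~\ref{app:demand}, bounds the resulting demand on all the stacks at once.

\begin{lemma}\label{lem:demand}
There is a constant $C_1\ge4$, depending only on $a$, with this property. Suppose that $k$ links are requested from the root of any finite binary tree operated in this way. If $0<\epsilon\le1$ and $k\epsilon^2\ge C_1$, then, with probability at least $1-1/(k\epsilon^2)$, every vertex receives at most $(1+\epsilon)kb^d$ requests, where $d$ is its depth.
\end{lemma}

\subsection{The Recursion}

\begin{lemma}\label{lem:step}
There is $\ell_0$, depending on $a$ but not on $p$ or $A$, with this property. Let $\ell>\ell_0$, and suppose that all lengths in $[\sqrt\ell,\ell/2]$ are good. If $k\le k(\ell)$, $\lambda^{-2}\le\epsilon\le1$ and $k\epsilon^2\ge C_1$, then there is an $(\ell,k)$-round with
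\[
\text{duration}\le(1+\epsilon-\lambda^{-2})\,k\,g(\ell),\qquad\Pb(\text{failure})\le\frac1{k\epsilon^2}+\frac1{2\lambda^2}.
\]
\end{lemma}
\begin{IEEEproof}
All estimates are for large $\ell$ and are uniform in $p$, $A$, $k$ and $\epsilon$. The round first fills the stacks and then assembles its $k$ links.

\emph{Filling.} By \eqref{eq:sizes}, each $\ell_B$ is good. The blocks work in parallel, and block $B$ runs
\[
N_B=\left\lceil\frac{(1+4\lambda^{-2})(1+\epsilon)kb^{d_B}}{k(\ell_B)}\right\rceil
\]
of its own rounds in succession. Each uses the current stack height as its offset. This is allowed because $N_Bk(\ell_B)=2^{O(\sqrt\lambda)}\le H(\ell_B)\le H$. Also, $N_B\ge b^h/k(\ell)$, which exceeds every fixed power of $\lambda$.

Given the past, each of these rounds fails with probability at most $2\lambda^{-2}$. By stochastic domination and Hoeffding's inequality, at least $(1-3\lambda^{-2})N_B$ of them succeed, except with probability $\exp(-2N_B\lambda^{-4})$. Now $(1-3\lambda^{-2})(1+4\lambda^{-2})\ge1$, and there are fewer than $4^h$ blocks. Thus, with probability $1-o(\lambda^{-2})$, every block $B$ has at least $(1+\epsilon)kb^{d_B}$ links.

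Block $B$ uses at most
\[
N_Bk(\ell_B)g(\ell_B)\le(1+5\lambda^{-2})(1+\epsilon)\,k\,b^{d_B}g(\ell_B)
\]
slots. By \eqref{eq:sizes},
\[
b^{d_B}\ell_B^\gamma=\bigl(1+o(\lambda^{-2})\bigr)\ell^\gamma,\qquad
1-\frac1{\log_2\ell_B}\le1-\frac1\lambda-\frac h{\lambda^2}\le\Bigl(1-\frac1\lambda\Bigr)\Bigl(1-\frac h{\lambda^2}\Bigr).
\]
Once $h\ge8$, filling therefore takes at most
\begin{equation}\label{eq:fill}
(1+\epsilon)\bigl(1-(h-6)\lambda^{-2}\bigr)kg(\ell)\le(1+\epsilon-2\lambda^{-2})\,kg(\ell)
\end{equation}
slots.

\emph{Assembly.} Call $\Tc$ on $I^{(j)},\ldots,I^{(j+k-1)}$ in this order. Each interval is ready when its call begins, since the earlier outputs occupy qubits outside it. Declare failure if a link is requested from an empty stack, or if assembly is unfinished after $\lfloor\ell^{\gamma/2}/p\rfloor$ slots. On success, discard the unused stack links. On failure, discard all links made in the round.

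With the plain method expanded at each connector, the tree has height at most $3h+\lceil\log_2(2H+1)\rceil=o(\lambda)$. The recursion behind \eqref{eq:plain} applies to this tree, and stopping early only shortens a call. The $k$ calls thus take at most $\ell^{o(1)}/p$ slots on average. By Markov's inequality, the deadline is missed with probability $o(\lambda^{-2})$.

By Lemma~\ref{lem:demand}, the probability that filling succeeds but some stack runs out is at most $1/(k\epsilon^2)$. Finally, $\ell^{\gamma/2}/p\le\lambda^{-2}kg(\ell)$. Adding this to \eqref{eq:fill} proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:oneshot}]
Enlarge $\ell_0$ so that $\lambda\ge C_1$ and $k(\ell)\le H(\ell)<\ell/2$ whenever $\ell\ge\sqrt{\ell_0}$. For $\sqrt{\ell_0}\le\ell\le\ell_0$, create the $k(\ell)$ links by the plain method, outermost first, and stop at time $k(\ell)g(\ell)$. By \eqref{eq:plain} and Markov's inequality, these finitely many lengths are good for some $A$ that depends only on $a$.

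For $\ell>\ell_0$, apply Lemma~\ref{lem:step} with $k=k(\ell)$ and $\epsilon=\lambda^{-2}$. The duration is at most $k(\ell)g(\ell)$, and the failure probability is at most $\lambda^{-3}+\lambda^{-2}/2\le\lambda^{-2}$. By induction, every $\ell\ge\sqrt{\ell_0}$ is good.

For $n>\ell_0$, apply Lemma~\ref{lem:step} once more, with $\ell=n$, $k=\lceil C_1\rceil$, $\epsilon=1$ and offset zero. With probability at least $1/2$, this gives an end-to-end link within $2\lceil C_1\rceil An^\gamma/p$ slots. For $n\le\ell_0$, use the plain method and Markov's inequality.
\end{IEEEproof}

\section{Minimal Memory: Chain and Lattice Analysis}\label{sec:minimal}

\subsection{Chains With a Cutoff: The Upper Bound}

Suppose first that $p\tau\ge2A_1$. Put $m=\min\{n,\lfloor(p\tau/(2A_1))^{1/\gamma}\rfloor\}$, and divide the chain into $\nu=\lceil n/m\rceil\le1+C\xi$ intervals of length at most $m$. Work in epochs of $\lfloor A_1m^\gamma/p\rfloor+1\le\tau$ slots.

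In each epoch, apply Lemma~\ref{lem:oneshot} to all the intervals in parallel. If they all succeed, swap at their junctions in the last slot. Discard everything if no end-to-end link results. An epoch succeeds with probability at least $(a/2)^\nu$, so
\[
\E T\le(2A_1n^\gamma/p)(2/a)^{1+C\xi}.
\]

If $1\le p\tau<2A_1$, use epochs of $\tau\le2A_1/p$ slots and intervals of one edge. Each edge succeeds within an epoch with probability at least $1-e^{-1}>1/2$, and $n\le C\xi$. The same bound follows. This completes the proof of Theorem~\ref{thm:chain}.

\subsection{The Square Lattice With Minimal Memory}

Let $a>1/2$, so that $\gamma<1$. Put $G=\lceil8/a^2\rceil$, and fix a multiple $\Lambda$ of $G$ with $\Lambda/G\ge\Lambda^\gamma$. By symmetry, take $s=(0,0)$ and $s'=(n,m)$ with $0\le m\le n$. We grow a $\Lambda$-ary tree of paths from each user and join corresponding leaves.

Let $x_0=0$ and $x_{j+1}=x_j+\Lambda^j+1$. Let $J\ge0$ be the largest integer with $2x_J+\Lambda^J+1\le n$. For $j<J$ and $0\le i<\Lambda^j$, path $i$ of stage $j$ is
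\[
(x_j,i)\to(x_{j+1}-1-i,\,i)\to(x_{j+1}-1-i,\,\Lambda i)\to(x_{j+1},\Lambda i)\to(x_{j+1},\Lambda i+\Lambda-1),
\]
where the arrows are straight segments. Its last $\Lambda$ nodes are the starting nodes of its children in stage $j+1$. The path and its image under $(x,y)\mapsto(n-x,y+m)$ form a \emph{unit}, whose two \emph{ports} are their starting nodes. For $0\le i<\Lambda^J$, unit $i$ of stage $J$ is the single path
\[
(x_J,i)\to(n-x_J-1-i,\,i)\to(n-x_J-1-i,\,i+m)\to(n-x_J,\,i+m),
\]
and its ports are its ends.

Within a stage, higher paths turn upward in earlier columns and stay above lower paths. No path uses a vertical edge in its starting column. All the units are therefore edge-disjoint, and so they use disjoint qubits. Since $\Lambda\ge9$, we have $x_{J+1}\le\Lambda^{J+1}/4$, and maximality of $J$ gives $n\le2\Lambda^{J+1}$. Every path of stage $j\le J$ thus has length at most $4\Lambda^{j+1}$.

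Put $Q_0=\lceil A_1(4\Lambda)^\gamma/p\rceil+2$ and $Q_j=Q_0(\Lambda/G)^j$. By the choice of $\Lambda$, the policy of Lemma~\ref{lem:oneshot} runs on any subpath of a stage-$j$ path within $Q_j-2$ slots.

A unit of stage $j$ works in consecutive \emph{frames} of $GQ_j$ slots. A frame succeeds if it ends with a link between the ports. In the next slot, that link is swapped by the parent unit or else discarded. At the root it is delivered. Every unit idles in the first slot of each frame, so this handover does not affect its work.

A unit of stage $J$ applies Lemma~\ref{lem:oneshot} once per frame. A unit of stage $j<J$ divides each frame into $G$ \emph{trials} of $Q_j$ slots, and successive trials address its children in cyclic order. Each child is then addressed once every $\Lambda Q_j=GQ_{j+1}$ slots. We align the frames of the child to end one slot before these trials end.

A trial idles for one slot. It then applies Lemma~\ref{lem:oneshot} on the two paths from the ports of the unit to the ports of the addressed child. In its last slot, it swaps both links with the link of the child, provided that all three exist. After a failed trial, the unit discards its links. After a successful trial, it holds the result and skips the remaining trials of the frame.

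Frames of stage $J$ succeed with probability at least $1/2$. If the same is true at stage $j+1$, then a trial at stage $j$ succeeds with probability at least $a^2/8$. The trials in one frame use different children and fresh outcomes. The frame therefore succeeds with probability at least $1-(1-a^2/8)^G>1/2$. By induction, this holds at the root for all but finitely many initial frames. Hence
\[
R(s,s')\ge\frac1{2GQ_0}\ge cp.
\]
Together with part (a), this proves Theorem~\ref{thm:lattice}.

\section{Performance Evaluation}\label{sec:perf}

\subsection{Routing by Current}

For one user pair, the rate $a^2\kappa$ has an explicit policy. Let $f$ minimize \eqref{eq:kappa}, and direct a current $i_e=p_e|\nabla f_e|^\gamma$ along each edge toward larger $f$. The optimality conditions say that this current is conserved away from the users. It therefore decomposes into flows $\phi_P$ on paths from $s$ to $s'$ along which $f$ increases. The increments of $f$ on each path sum to one, so
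\[
\sum_P\phi_P=\sum_ei_e|\nabla f_e|=\kappa.
\]
On path $P$, run the tree \eqref{eq:GM} with $x_e=|\nabla f_e|$ at rate $a^2\phi_P$. The total load on a used edge is at most $i_e|\nabla f_e|^{-\gamma}=p_e$. For $a=1/2$, finding $f$ requires one Laplacian linear system.

\subsection{Classical Communication}

Suppose that a message needs one slot to cross an edge. Theorem~\ref{thm:network} is unchanged, since the delays occupy a vanishing fraction of a long cycle.

For $a<1/2$, the conclusion $T^*(n)\asymp n^\gamma/p$ for a minimal-memory chain without a cutoff is also unchanged. Run all filling phases on a fixed timetable. Let one end node of each interval collect outcomes and order each assembly operation and the final discards. Every operation then costs $O(\ell)$ more slots, so the mean assembly time in Lemma~\ref{lem:step} is at most $\ell^{1+o(1)}/p$. Replace the assembly deadline by $\ell^{(1+\gamma)/2}/p$. Since $\gamma>1$, it is still missed with probability $o(\lambda^{-2})$ and is still $o(\lambda^{-2}g(\ell))$. The base cases change only by a constant.

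\subsection{Accumulated Age}

Under depolarizing noise, ages add in a swap. The cutoff in \cite{Chalkias} accordingly applies to the sum of the storage times of a link and all its ancestors. Let $S(\ell)$ bound this sum for the outputs of our rounds on length $\ell$.

An output is made from one link of each block and from $\ell^{o(1)}$ links created during assembly. Each of these is stored for at most the duration of the round. Thus
\[
S(\ell)\le\sum_BS(\ell_B)+\ell^{\gamma+o(1)}/p.
\]
For $\beta>\max\{1,\gamma\}$ we have $\sum_B\ell_B^\beta\le2^{1-\beta}\ell^\beta$, and induction gives $S(\ell)=O(\ell^\beta/p)$.

Now fix $a\le1/2$ and $0<\epsilon<\gamma$. For large $n$, an additive cutoff of $n^{\gamma+\epsilon}/p$ permits mean delivery time $O(n^\gamma/p)$. The summed age is at least the age of the oldest constituent. By Theorem~\ref{thm:chain}, an additive cutoff of $n^{\gamma-\epsilon}/p$ therefore forces mean delivery time at least $\exp(cn^{\epsilon/\gamma})$.

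\section{Conclusion}\label{sec:conclusion}

With unreliable swaps, a conductance of exponent $1+\log_2(1/a)$ takes the place of the minimum cut. On the square lattice, it places the threshold for distance-independent rates at $a=1/2$, which is also the limit of unassisted linear optics. On a chain, two qubits per node achieve the delivery time of unlimited memory up to a constant, provided that qubits are reused beneath longer links. A cutoff $\tau$ makes the delivery time exponential beyond a length of order $(p\tau)^{1/\gamma}$.

These results concern policies built from generation, swaps and discards. They do not account for gate errors or distillation, and the lattice policies need storage times that grow with distance. The constants in our minimal-memory constructions are very large, so we claim no improvement over doubling at the lengths of present experiments. The exact exponent for non-overlapping policies remains open, as does the order of the minimal-memory lattice rate for $a\le1/2$.

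\appendices

\section{Proof of Lemma~\ref{lem:demand}}\label{app:demand}

Give each internal vertex its own independent sequence of swap outcomes. Put
\[
q_d=\Bigl\lfloor kb^d\Bigl(1+\epsilon-\frac{\epsilon}{d+1}\Bigr)\Bigr\rfloor,
\]
so that $q_0=k$. Call a vertex of depth $d$ \emph{bad} if its first $q_{d+1}$ outcomes contain fewer than $q_d$ successes. If no vertex is bad, induction on depth shows that each vertex of depth $d$ receives at most $q_d$ requests.

Since $b>1$ and $k\epsilon\ge C_1$, a large enough $C_1$ ensures that for every $d\ge0$,
\[
aq_{d+1}-q_d\ge\frac{kb^d\epsilon}{(d+1)(d+2)}-1\ge\frac{kb^d\epsilon}{2(d+2)^2}.
\]
Also $q_{d+1}\le2kb^{d+1}$. By Hoeffding's inequality, a vertex of depth $d$ is bad with probability at most
\[
\exp\Bigl(-\frac{k\epsilon^2b^{d-1}}{4(d+2)^4}\Bigr)\le e^{-c(d+1)k\epsilon^2}.
\]
There are at most $2^d$ such vertices. For large $C_1$, the sum over all vertices is at most $2e^{-ck\epsilon^2}\le1/(k\epsilon^2)$.

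\section{Proof of Theorem~\ref{thm:overlap}}\label{app:overlap}

Under a non-overlapping policy, the spans of coexisting links are disjoint. A \emph{run} is such a policy, on a homogeneous chain of any finite length, started empty and followed for a fixed positive number of slots. Put $r=1+\gamma$, and call $x^r$ the \emph{value} of a link of length $x$.

For $\ell\ge2$, a link is \emph{$\ell$-short} if its length is less than $\ell$. An \emph{$\ell$-swap} is a swap whose inputs have total length at least $\ell$. An \emph{$\ell$-birth} is a successful $\ell$-swap with two $\ell$-short inputs. For a run, define
\begin{itemize}
\item $Y_\ell$, the total value of the $\ell$-short inputs of $\ell$-swaps;
\item $N_\ell$, the number of $\ell$-births;
\item $Z_\ell$, the number of pairs (edge, slot) such that, at the start of the slot, no link of length at least $\ell$ covers the edge.
\end{itemize}
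Let $\eta(\ell)>0$ be the supremum of $\E Y_\ell/\E Z_\ell$ over all runs. Every generation attempt is counted in $Z_2$, so $\eta(2)\le p$. We will show that $\eta$ decays as a power of $\ell$.

\emph{Step 1: Three inequalities.} Let $L\ge\ell$, and let $W$ be the total value of the stored links with lengths in $[\ell,L)$. Consider a swap with total input length $z$. If $z<\ell$, it changes none of $Y_\ell$, $Y_L$ and $W$. If $\ell\le z<L$, then $Y_L$ is unchanged, and by \eqref{eq:convex} the mean increase of $W$ is at most the increase of $Y_\ell$. If $z\ge L$, then $Y_L+W$ and $Y_\ell$ increase equally. Generation and discards do not increase $W$. Thus $Y_L+W-Y_\ell$ is a supermartingale, and
\begin{equation}\label{eq:mono}
\E Y_L\le\E Y_\ell\le\eta(\ell)\,\E Z_\ell.
\end{equation}
Since $Z_L\ge Z_\ell$, the function $\eta$ is nonincreasing.

An attempted $\ell$-birth succeeds with probability $a$, and by \eqref{eq:convex} it adds at least $a\ell^r$ to $Y_\ell$. Hence
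\begin{equation}\label{eq:births}
\E N_\ell\le\ell^{-r}\eta(\ell)\,\E Z_\ell.
\end{equation}

The expected number of attempted $L$-births is $\E N_L/a$. Any other $L$-swap fails with probability $1-a$, and a failure reduces the number of links of length at least $L$. That number grows only at $L$-births, so there are at most $\E N_L/(1-a)$ such swaps on average. Each $L$-swap adds at most $2L^r$ to $Y_L$, and therefore
\begin{equation}\label{eq:YL}
\E Y_L\le\frac{2L^r}{a(1-a)}\,\E N_L.
\end{equation}

\emph{Step 2: Slow births.} Take $L=(2K+2)\ell$, where the integer $K\ge1$ will depend only on $a$. Put $t_0=\ell^\gamma/(2\eta(\ell))$. The \emph{origin} of an $L$-birth is the earliest $\ell$-birth that created one of its ancestors. One exists because the longer input has length at least $L/2\ge\ell$. Call the $L$-birth \emph{slow} if more than $t_0$ generation phases separate it from its origin, and \emph{fast} otherwise.

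At the start of each of these phases, an ancestor with length in $[\ell,L)$ is stored. Distinct $L$-births have no common ancestors, and coexisting spans are disjoint. The number of slow births is thus at most
\begin{equation}\label{eq:slow}
\frac{Z_L-Z_\ell}{\ell t_0}=2\ell^{-r}\eta(\ell)(Z_L-Z_\ell).
\end{equation}

\emph{Step 3: Fast births.} Condition on the history just after some $\ell$-birth, and put $\theta=(1+a)/2$. This birth is the origin of at most one $L$-birth. We claim that it is the origin of a fast one with probability at most $2\theta^K$.

The new link has length less than $2\ell$. A descendant of length at least $L$ must therefore cover the $K\ell$ edges immediately to its left or immediately to its right. Fix one side, and divide those edges into $K$ pieces of length $\ell$. Ignore all other links that already have length at least $\ell$, together with their descendants. By the definition of the origin, they cannot contribute. The \emph{trace} $\sigma_P$ on a piece $P$ is the set of nonempty intersections of $P$ with the spans of the links that are not ignored.

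For an isolated chain of $\ell$ edges in state $\sigma$, let $u(\sigma,t)$ be the largest probability with which a non-overlapping policy obtains the full link using at most $t$ generation phases. Deleting links cannot increase $u$, since a policy may discard them. By \eqref{eq:births},
\[
u(\emptyset,t)\le\ell^{-\gamma}\eta(\ell)\,t\le1/2\qquad\text{for }t\le t_0.
\]
If $\sigma$ is not the full link, the first swap whose inputs cover the whole chain leaves it empty with probability $1-a$. Thus $u(\sigma,t)\le a+(1-a)/2=\theta$ for $t\le t_0$. No initial trace is the full link.

Now let $t$ count down the generation phases from $\lfloor t_0\rfloor$, and consider $\prod_Pu(\sigma_P,t)$. Generation acts independently on the pieces, and on each trace it is a permitted action for the isolated chain. A swap acts as a swap on at most one trace, and can only delete links from the other traces. Discards, and swaps with an ignored input, only delete links. The product is therefore a supermartingale. It starts at no more than $\theta^K$, and it equals one when a link that is not ignored covers all the pieces. Summing over the two sides proves the claim.

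\emph{Step 4: Contraction.} By Step 3, the expected number of fast births is at most $2\theta^K\E N_\ell$. Combining this with \eqref{eq:births}, \eqref{eq:YL} and \eqref{eq:slow} gives
\begin{equation}\label{eq:contract}
\E Y_L\le D\,\eta(\ell)\bigl(\E(Z_L-Z_\ell)+\theta^K\E Z_\ell\bigr),\qquad D=\frac{4(2K+2)^r}{a(1-a)}.
\end{equation}
Choose $K$ so that $D\theta^K\le1/2$. Average \eqref{eq:contract}, with weight $1/(2D)$, and \eqref{eq:mono}, with weight $1-1/(2D)$. The result is
\[
\E Y_L\le\eta(\ell)\Bigl[\frac12\E(Z_L-Z_\ell)+\Bigl(1-\frac1{4D}\Bigr)\E Z_\ell\Bigr]\le\Bigl(1-\frac1{4D}\Bigr)\eta(\ell)\,\E Z_L.
\]
Hence $\eta((2K+2)\ell)\le(1-1/(4D))\eta(\ell)$ for every $\ell\ge2$. By monotonicity, $\eta(n)\le Cpn^{-\delta}$ for some $\delta>0$ that depends only on $a$.

Finally, take a policy on a chain of $n\ge2$ edges, and keep its first end-to-end link in memory. Then $Z_n\le nT$, and \eqref{eq:births} gives $\Pb(T\le t)\le n^{-\gamma}\eta(n)\,\E T$ for every $t$. Thus
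\[
\E T\ge n^\gamma/\eta(n)\ge cn^{\gamma+\delta}/p.
\]
The case $n=1$ follows from \eqref{eq:basic}.

\end{document}
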